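# Synchronization of extended chaotic systems with long-range interactions: where the analogy to Lévy-flight epidemics breaks down

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two replicas of a lattice of discontinuous maps with power-law coupling are believed to synchronize through an anomalous directed percolation transition. We examine this claim analytically for Bernoulli maps with common random phases, and find that the answer depends on how the couplings are distributed in space. For the sparse coupling used in simulations, the error spreads to distant sites in proportion to the mass of the desynchronized cluster, as an epidemic does. For the full power law, errors of opposite sign cancel and the mass is replaced by its square root, which leads to a different scaling relation. We also prove an inequality among the critical exponents of the fully coupled lattice. It excludes the exponents of anomalous directed percolation wherever these describe superballistic spreading, including the whole mean-field range.

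---

Two copies of a chaotic system that are coupled strongly enough settle on the same trajectory [1]. In an extended system the synchronized state is absorbing, and its onset is a nonequilibrium phase transition. For coupled map lattices with short-range interactions, smooth maps give the multiplicative noise class and discontinuous maps give directed percolation (DP) [2–4]. For discontinuous maps with power-law interactions, Tessone, Cencini and Torcini [5] found numerically the exponents of anomalous DP, and later work supported this identification [6,7]. Almost all the data come from a *sparse* coupling, restricted to the distances $q^m-1$. It was argued to be equivalent to the *full* power law because both put comparable weight on each scale. The associated field equation was derived from a stochastic model that retains only the modulus of the synchronization error [4,6].

In this Letter we show that the sign of the error matters. We add common random phases to the Bernoulli maps, which makes the error an exact Markov process while keeping its sign. We first compute the spatial tail of a desynchronized cluster, for every interaction range, and find different laws for the two couplings (Theorem 1). We then bound the spreading of the bulk of the cluster and exclude the anomalous DP exponents for the full coupling (Theorem 2).

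Anomalous DP describes epidemics transmitted over a distance $r$ with probability $\sim r^{-1-\sigma}$ [8–10]. At criticality, a cluster grown from one seed survives with probability $t^{-\delta}$, has mean mass $t^\theta$ and size $t^{1/z}$. Its fractal dimension is $d_f=z(\theta+\delta)$. In one dimension the mean-field values $\delta=1$, $\theta=0$, $z=\sigma$ hold for $\sigma\le1/2$. For $1/2<\sigma<2.077$ one has $\delta\le1$, $\theta\ge0$, the hyperscaling law $\theta+2\delta=1/z$, and

$$\Delta\equiv1-\sigma+(1-2\delta)z=0. \tag{1}$$

The idea that long-range contributions of either sign act as a noise, and can change an absorbing transition, comes from mean-field and numerical studies of yielding and of sheared suspensions [11–13]. There the signs come from the elastic kernel or from random kicks. Here the kernel is positive and the signs are generated by the map.

We consider two replicas on the infinite chain,

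$$\begin{aligned}x_i(t+1)&=(1-\gamma)F_{i,t}(\tilde x_i)+\gamma F_{i,t}(\tilde y_i),\\ y_i(t+1)&=(1-\gamma)F_{i,t}(\tilde y_i)+\gamma F_{i,t}(\tilde x_i),\end{aligned} \tag{2}$$

with $F_{i,t}(x)=2x+\phi_{i,t}\pmod 1$. The phases $\phi_{i,t}$ are independent, uniform on $[0,1)$, and shared by the replicas. Setting $\phi\equiv0$ gives the model of Ref. [5]. The tilde denotes convolution with a symmetric probability kernel $P$, for example $\tilde x=Px(t)$. We take $P(0)=1-\epsilon$ with $0<\epsilon\le2/3$, and

- *full coupling:* $P(k)\propto|k|^{-1-\sigma}$ for all $k\neq0$;
- *sparse coupling:* $P(k)\propto|k|^{-\sigma}$ for $|k|=q^m-1$, $m\ge1$, and zero at other $k\ne0$, where $q\ge2$ is an integer.

The transverse Lyapunov exponent is $\ln\kappa$, with $\kappa=2(1-2\gamma)$. We assume $0<\kappa<1$, the linearly stable range in which the transition of discontinuous maps is found [2,5].

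Let $w=x-y$ be the signed error and $u_t=2Pw(t)$. The variables $U_t(i)=2\tilde y_i+\phi_{i,t}\pmod1$ are uniform, and independent of each other and of the past. Subtracting the two lines of Eq. (2) gives exactly

$$s_t=\lfloor u_t+U_t\rfloor,\qquad \xi_t=u_t-s_t,\qquad u_{t+1}=\kappa P\xi_t, \tag{3}$$

and $w(t+1)=(1-2\gamma)\xi_t$. We call $u$ the *field*, and a nonzero $s_t(i)$ a *slip*. A slip occurs when the replicas fall on opposite sides of the discontinuity.

Since $|u|\le\kappa$, a slip has probability $|u_t(i)|$ and carries the sign of $u_t(i)$. Given the past, the $\xi_t(i)$ are therefore independent and *centered*, with variance $|u|(1-|u|)$. Their mean modulus is $2|u|(1-|u|)$, so the mean modulus of the error and the density of slips are comparable at every site.

We start from one seed, with $u_0=0$ and a single slip $s_0(0)=1$. Then

$$u_t=-\sum_{a=1}^t\kappa^aP^as_{t-a}. \tag{4}$$

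The *free cluster* of a slip is the process started from that slip alone and driven by the same later variables $U$. Given the past, it is a translated copy of the seed process, up to an overall sign. To compare it with the true process we use

$$\Pr\big(\lfloor u+U\rfloor\ne\lfloor u'+U\rfloor\big)\le|u-u'|. \tag{5}$$

Let $n_t$ be the number of slips at time $t$ and $N(t)=\langle n_t\rangle$. Let $N(t,r)$ be the mean number at distance greater than $r$ from the origin, and $\Pi(t)$ the probability of a slip at time $t$ or later. We say that the lattice has *critical scaling* with exponents $0<\delta\le1$, $\theta\ge0$, $0\le d_f\le1$ and $z>0$ if the following hold.

- **(S1)** $\Pi(t)\le t^{-\delta+o(1)}$ and $N(t)=t^{\theta+o(1)}$.
- **(S2)** At every time $t\le T$, every interval of $r\le\infty$ sites contains at most $\Xi_T\,m_t(r)$ slips. Here $m_t(r)=\min\{r^{d_f},(1+t)^{\theta+\delta}\}$, and each moment of $\Xi_T$ is at most $T^{o(1)}$.
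- **(S3)** The median distance, at which $N(t,r)$ falls to $N(t)/2$, is $t^{1/z+o(1)}$.

These are the usual scaling laws of a critical cluster, and they are part of what membership in the anomalous DP class asserts. Our first result needs none of them. Write $p(r)=\sum_{|k|>r}P(k)$, which is of order $r^{-\sigma}$, and let $\asymp$ denote equality up to factors that depend only on $\kappa$.

**Theorem 1.** *For all $\sigma>0$ and $0<\kappa<1$ there are amplitudes $W(j)\ge0$ such that, for every $t\ge1$,*

$$\lim_{r\to\infty}\frac{N(t,r)}{p(r)}=\sum_{j=1}^tW(j)\,N(t-j), \tag{6}$$

$$\sum_{j=1}^{t}W(j)\asymp\begin{cases}\sum_{j<t}\langle n_j\rangle&\text{(sparse)},\\[2pt] \sum_{j<t}\langle\sqrt{n_j}\,\rangle&\text{(full)}.\end{cases} \tag{7}$$

*For the sparse coupling the limit is taken along $r=3q^m/2$.*

*Proof.* We adapt the single-big-jump principle for heavy tails [14]. Constants in the derivation of Eq. (6) may depend on $t$.

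Given the past, $n_j$ is a sum of independent indicators with mean $\mu_j=\|u_j\|_1\le\sum_a\kappa^an_{j-a}$. Hence the total number $M$ of slips up to time $t$ has finite moments of all orders. We may discard the event $M>r^\eta$, with $\eta=\sigma/10$, at a cost $o(r^{-\sigma})$.

Call a slip *remote* if it is farther than $r^{3/4}$ from all earlier slips. At each step the expected number of remote slips is $O(r^{\eta-3\sigma/4})$. Histories with two of them contribute $O(r^{3\eta-3\sigma/2})=o(r^{-\sigma})$ to $N(t,r)$. With none, all slips lie within $\rho=tr^{3/4}$ of the origin. With one, at site $i$ and time $j$, all lie within $\rho$ of $0$ or $i$, so only $|i|>r-\rho$ matters.

The slips near the origin create a field of norm $O(r^{\eta-\sigma})$ beyond distance $r/2$. By Eq. (5), except with probability $O(r^{\eta-3\sigma/4})$, there is no second remote slip and the slips near $i$ form its free cluster. That cluster contributes $N(t-j)+o(1)$ slips at time $t$. The strip $\big||i|-r\big|\le\rho$ carries a mean field of norm $o(r^{-\sigma})$ and can be ignored.

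It remains to find the norm of $u_j$ on $|i|>r$ when all earlier slips lie within $\rho$ of the origin. Let $P_>$ be the restriction of $P$ to $|k|>r$. Up to probability $o(p(r))$, a walk of $a$ steps starting within $\rho$ of the origin ends beyond $r$ if and only if exactly one of its steps exceeds $r$. For the sparse kernel this uses our choice of $r$ inside a gap. By Eq. (4), the far field equals $P_>H_j$ up to an error of norm $M\,o(p(r))$, where

$$H_j=-\sum_{a=1}^ja\kappa^aP^{a-1}s_{j-a}=\sum_{a=1}^j\kappa^aP^{a-1}\xi_{j-a}.$$

The second form follows from $s_k=\kappa P\xi_{k-1}-\xi_k$, with $\xi_{-1}=0$.

The two couplings now behave differently. The atoms of the sparse $P_>$ move apart as $r\to\infty$, so $\|P_>H_j\|_1/p(r)\to\|H_j\|_1$. The full $P_>/p(r)$ becomes invariant under fixed translations, so the same ratio tends to $|\sum_iH_j(i)|$. Denote the appropriate seminorm by $\|H_j\|$. Dominated convergence gives Eq. (6) with $W(j)=\langle\|H_j\|\rangle$.

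Convolution with $P$ increases neither seminorm, and $\kappa\xi_{j-1}=H_j-\kappa PH_{j-1}$. Together with the second form of $H_j$, this gives

$$\sum_{j\le t}W(j)\asymp\sum_{j<t}\langle\|\xi_j\|\rangle .$$

In the sparse case $\langle\|\xi_j\|_1\rangle\asymp N(j)$, as noted after Eq. (3).

In the full case, take $j\ge1$ and condition on the past. The sum $Y=\sum_i\xi_j(i)$ is centered, has variance $V\in[(1-\kappa)\mu_j,\mu_j]$, and has fourth moment at most $3V^2+V$. Hölder's inequality bounds the mean of $|Y|$ below by $V/\sqrt{1+3V}$, and it is at most $\min(2\mu_j,\sqrt{\mu_j})$. Likewise, $n_j$ has second moment at most $\mu_j+\mu_j^2$, so the mean of $\sqrt{n_j}$ lies between $\mu_j/\sqrt{1+\mu_j}$ and $\min(\mu_j,\sqrt{\mu_j})$. Both means are thus $\asymp\min(\mu_j,\sqrt{\mu_j})$. At $j=0$ both equal $1$. This proves Eq. (7). ∎

Equation (6) defines a length $R_*(t)$ through $N(t,r)/N(t)\simeq R_*^\sigma\,p(r)$. Suppose that critical scaling holds and that $R_*=t^{1/z_*+o(1)}$. Then $\langle\sqrt{n_t}\rangle=t^{(\theta-\delta)/2+o(1)}$: the upper bound is $\sqrt{\Pi N}$, and the lower bound follows from (S1) and (S2). Summing Eq. (6) over $t$ and using Eq. (7), we obtain

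$$\frac{\sigma}{z_*}=\begin{cases}1+\theta&\text{(sparse)},\\ 1+(\theta-\delta)/2&\text{(full)}.\end{cases} \tag{8}$$

In anomalous DP one length governs both the bulk and the tail, so $z_*=z$. With hyperscaling, the first line of Eq. (8) is then exactly Eq. (1), the relation tested numerically for the sparse lattice in Ref. [5]. Under the same two assumptions, the full coupling obeys instead

$$\Delta=\frac{1-\delta z}{2}=\frac{d_f}{2}. \tag{9}$$

Theorem 1 sends $r\to\infty$ before $t$, so it leaves open whether the bulk of the cluster could still have the epidemic exponents. The next result addresses this without using $R_*$.

**Theorem 2.** *Suppose that the fully coupled lattice has critical scaling at some $0<\kappa<1$.*

*(a) The exponents satisfy*

$$z\ge\min\{1,\ (1+\delta)(\sigma-d_f/2)\}. \tag{10}$$

*(b) If $\sigma\le1/2$, $\delta=1$, $\theta=0$ and $d_f=\sigma$, then $z\ge40\sigma/39$.*

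**Corollary.** *For any $\sigma$ at which anomalous DP has $z<1$, there is no $\kappa\in(0,1)$ at which the fully coupled lattice has critical scaling with the anomalous DP exponents.*

For $\sigma\le1/2$ this is part (b). For $\sigma>1/2$, Eq. (1) and hyperscaling give

$$(1+\delta)(\sigma-d_f/2)-z=\frac z2\big[(1+\delta)\theta+\delta(1-\delta)\big].$$

The right side is positive unless $\delta=1$ and $\theta=0$, which would force $\sigma=1/2$. Hence Eq. (10) is violated. Published estimates give $z<1$ up to $\sigma\approx1.25$; Table I shows the size of the violation.

| $\sigma$ | 0.6 | 0.8 | 1.0 | 1.2 |
|---|---|---|---|---|
| $\delta$, anomalous DP | 0.86(4) | 0.67(3) | 0.52(3) | 0.40(3) |
| $z$, anomalous DP | 0.58(2) | 0.71(2) | 0.82(2) | 0.96(3) |
| Lower bound (10) on $z$ | 0.65 | 0.90 | 1 | 1 |

TABLE I. Estimates of Ref. [9], as tabulated in Ref. [6], and the bound (10) evaluated at their central values with $d_f=1-\delta z$.

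To prove Theorem 2, fix a large time $T$. We write $f\lesssim g$ if, for every $\eta>0$, $f\le T^\eta g$ for large $T$, uniformly in the lengths and times involved. A quantity is *negligible* if it decays faster than every power of $T$. By (S2), events of negligible probability contribute negligibly to $N(T,r)$. The cancellation enters through the following lemma.

**Lemma.** *Outside an event of negligible probability, for all $t\le T$ and all intervals $J$,*

$$\Big|\sum_{i\in J}s_t(i)\Big|\lesssim\sqrt{m_t(|J|)}. \tag{11}$$

*If $J$ is at distance $\rho\ge1$ from a site, the slips in $J$, from any set of earlier time steps, create there a field of modulus*

$$\lesssim\rho^{-1-\sigma}\sqrt{m_t(\rho)}. \tag{12}$$

*Proof.* Equation (4) and (S2) give $\sum_{i\in J}|u_t(i)|\lesssim m_t(|J|)$. Given the past, divide the chain into at most $2+\|u_t\|_1$ consecutive blocks, on each of which $\sum|u_t|\le2$.

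By Bernstein's inequality, each block contains $\lesssim1$ slips, and each union $B$ of consecutive blocks satisfies $|\sum_B\xi_t|\lesssim(1+\sum_B|u_t|)^{1/2}$. There are only polynomially many such unions, so the exceptional probability is negligible. Any $J$ consists of one union and at most two partial blocks. Hence Eq. (11) holds with $\xi_t$ in place of $s_t$. It then holds for $u_t=\kappa P\xi_{t-1}$, an average of translates, and so for $s_t=u_t-\xi_t$.

The kernel $P^a$ is symmetric and nonincreasing in $|k|$, because $P$ is and convolution preserves this property. Also $P^a(k)\le Ca^{2+\sigma}|k|^{-1-\sigma}$, since one of the $a$ steps has length at least $|k|/a$. Summation by parts, with distances grouped dyadically, bounds the contribution of time $t-a$ by

$$\lesssim\kappa^aa^{2+\sigma}\sum_{j\ge0}(2^j\rho)^{-1-\sigma}\sqrt{m_t(2^j\rho)}.$$

As $m_t(2^j\rho)\le2^jm_t(\rho)$, summing over $j$ and $a$ gives Eq. (12). ∎

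*Proof of Theorem 2(a).* The claim is trivial if $\sigma\le d_f/2$. Otherwise choose $0<\alpha<1$ with $\alpha\le\sigma-d_f/2$. The field (12) is then $\lesssim\rho^{-1-\alpha}$.

The terms of Eq. (4) with $a>h=\lceil\ln^2T\rceil$ have negligible norm. By Eq. (5) we may drop them, both in the process and in free clusters. Only *recent* slips, those of the last $h$ steps, then create a field. A cluster without recent slips is extinct. We stop all constructions when the bounds of the Lemma first fail.

The idea is that a distant slip usually dies out before it can carry the cluster forward. We follow the right side with a nondecreasing *front* $X_t$, starting at $X_0=0$. At most one *episode* runs at a time. Every recent slip either lies at or to the left of the front, or belongs to that episode. Positions are rounded down to integers.

Let $b$ be the front if no episode is running, and otherwise the right end of the running episode's zone, defined next. Suppose that the next step produces slips to the right of $b$. We put the front at $b$, and the rightmost slip $g=b+\ell$ opens an episode of *scale* $\ell$, with *zone* $Z=(b+\ell/2,\,b+3\ell/2]$. During the episode, including its opening step, the front advances to any slip lying between it and $Z$.

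The episode ends when the free cluster of $g$ is extinct, unless it is first *spoiled* by one of these events:

1. The front passes $b+\ell/4$.
2. The free cluster has a slip farther than $\ell/8$ from $g$.
3. The true slips in $Z$ differ from those of the free cluster.
4. A slip occurs to the right of $Z$.
5. The age of the episode exceeds $\ell^\alpha$.

On spoiling, the front moves to the right end of $Z$. In case 4 a new episode opens there. These rules preserve the stated property of recent slips.

By Eq. (12), an episode with scale in $[\ell,2\ell)$ opens with probability $\lesssim\ell^{-\alpha}$ per step, as long as the process is not extinct. By (S1), the mean number of such episodes up to time $T$ is $\lesssim T^{1-\delta}\ell^{-\alpha}$. Applying (S1) to the free cluster, the duration $D$ of an episode, counted up to time $T$, satisfies

$$\langle D\rangle\lesssim\ell^{\alpha(1-\delta)}, \tag{13}$$

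and event 5 has probability $\lesssim\ell^{-\alpha\delta}$. These and the following bounds on an episode are conditional on the past and on its opening slip.

Before spoiling, Eqs. (5) and (12) bound the probability of events 3 and 4 by $\lesssim\ell^{-\alpha}$ per step. The front, and each end of the interval visited by the free cluster, advances by at least $k\le\ell$ with probability $\lesssim k^{-\alpha}$ per step. The opening step obeys the same bounds, because conditioning on the rightmost slip does not affect the sites to its left.

The mean advance per step, capped at $k\le\ell$, is therefore $\lesssim k^{1-\alpha}$. By Markov's inequality, events 1 and 2 have probability $\lesssim\langle D\rangle\ell^{-\alpha}$. Altogether, an episode is spoiled with probability $\lesssim\ell^{-\alpha\delta}$.

Let $c$ be the total advance of the front during the episode. Spoiling contributes at most $3\ell/2$. Adding the capped advances of the individual steps gives, for every $r\ge1$,

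$$\langle\min(c,r)\rangle\lesssim\ell^{\alpha(1-\delta)}\min(\ell,r)^{1-\alpha}. \tag{14}$$

Now let $r$ be a fixed power of $T$. Since $\min(X_T,r)\le\sum\min(c,r)$, a sum over dyadic scales yields

$$\Pr(X_T>r)\lesssim\frac{T^{1-\delta}}r\sum_\ell\ell^{-\alpha\delta}\min(\ell,r)^{1-\alpha}\lesssim T^{1-\delta}\,r^{-\min\{1,(1+\delta)\alpha\}}. \tag{15}$$

If $X_T\le r$, a slip beyond $3r$ at time $T$ requires a running episode of scale at least $r$. Summing over its scale and opening time bounds this probability by

$$\sum_{\ell\ge r/2}\ell^{-\alpha}\sum_{\substack{0\le t\le T\\ T-t\le(2\ell)^\alpha}}(1+t)^{-\delta}(1+T-t)^{-\delta}\lesssim T^{-\delta}r^{-\alpha\delta}, \tag{16}$$

again with $\ell$ dyadic. The left side of the cluster is symmetric. Since $n_T\lesssim T^{\theta+\delta}$ and $N(T)=T^{\theta+o(1)}$,

$$\frac{N(T,3r)}{N(T)}\lesssim T\,r^{-\min\{1,(1+\delta)\alpha\}}+r^{-\alpha\delta}.$$

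By (S3), $z\ge\min\{1,(1+\delta)\alpha\}$. Letting $\alpha$ increase to $\min\{1,\sigma-d_f/2\}$ proves Eq. (10). ∎

The mean-field exponents saturate Eq. (10). To exclude them we must allow two distant clusters to coexist.

*Proof of Theorem 2(b).* Now $\alpha=\sigma/2$ and $\delta=1$, so episodes and free clusters last $\lesssim1$ steps on average. Set

$$L=T^{19/(20\sigma)},\qquad v=T^{7/(8\sigma)},\qquad\lambda=L^{-\alpha}=T^{-19/40}.$$

Then $v/L\le T^{-3/20}$ and $v^{-\alpha}=T^{-7/16}$.

We modify the construction as follows. Suppose that a slip $g$ would open an episode with $\ell\ge L$ and that no *satellite* is present. We still put the front at $b$, but make the free cluster of $g$ a satellite, present until its extinction. Meanwhile the other slips, called the *host*, evolve under their own field with the same variables $U$. We apply the episode rules to the host alone, beginning with the remaining slips of the current step.

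An episode with $\ell\ge L/10$ opened while a satellite is present is a *companion*. On average there are $\lesssim\lambda$ satellites up to time $T$, and $\lesssim\lambda$ companions per satellite.

We stop at the first *failure* in the list below. Until then the host consists of the true slips with one interval removed. It obeys Eq. (12), so the estimates of part (a) apply to it. The probabilities quoted are per satellite.

(i) *The satellite lasts more than $T^{7/12}$ steps, or has a slip farther than $v$ from $g$.* Apply the Lemma to the satellite itself. At age $t$, its field at distance $\rho$ beyond the interval it has visited is $\lesssim(1+t)^{1/2}\rho^{-1-\sigma}$. The capped-advance argument and (S1) bound the probability by

$$\lesssim T^{-7/12}+v^{-\sigma}\sum_{t\le T^{7/12}}(1+t)^{-1/2}\lesssim T^{-7/12}.$$

(ii) *The front advances by more than $L/4$ while the satellite is present.* Equation (14) with $r=L$, summed over scales, gives probability $\lesssim L^{-\sigma}=\lambda^2$.

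(iii) *A companion opens within $4v$ of $g$, has a slip farther than $v$ from its own opening site, or is spoiled.* When no companion is running, all recent host slips are at least $L/2$ from $g$. The first event then has probability $\lesssim vL^{-1-\alpha}$ per step. When a companion is running, opening another spoils it. Each companion strays beyond $v$ with probability $\lesssim v^{-\alpha}$ and is spoiled with probability $\lesssim\lambda$. The total is $\lesssim\lambda(v/L+v^{-\alpha}+\lambda)$.

(iv) *The host has a slip in $Z'=[g-2v,g+2v]$, or the true slips differ from the sum of host and satellite slips.* By Eq. (5), the probability per step is at most a constant times the norm of the host field on $Z'$ plus the norm of the satellite field outside $Z'$. The satellite term sums as in (i). The host term is $\lesssim\lambda v/L$ when no companion is running, and $\lesssim v^{-\alpha}$ otherwise. The total is $\lesssim T^{-7/12}+\lambda v/L+\lambda v^{-\alpha}$.

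Each of the four bounds is $\lesssim T^{-7/12}$. Hence the probability of any failure is $\lesssim\lambda T^{-7/12}=T^{-127/120}$.

Take $r=T^{k/\sigma}$ with $k>39/40$. All episodes with $\ell\ge L$ are now companions, and their mean number is $\lesssim\lambda^2$. Repeating the sum in Eq. (15) gives

$$\Pr(X_T>r,\ \text{no failure})\lesssim L^{1-\sigma}/r+\lambda^2r^{-\alpha}\le T^{-1-(k-39/40)/\sigma}+\lambda^3,$$

where we used $\sigma\le1/2$. As in Eq. (16), an episode or satellite of scale at least $r$ is present at time $T$ with probability $\lesssim T^{-1}r^{-\alpha}$.

All these probabilities are smaller than $T^{-1}$ by a power of $T$. Since $n_T\lesssim T$ and $N(T)=T^{o(1)}$, it follows that $N(T,3r)/N(T)\to0$. Thus $1/z\le39/(40\sigma)$. ∎

We add two heuristic remarks. The fractional Laplacian in the Langevin equation of anomalous DP expresses an infection rate that is linear in the activity $n$. For the full coupling, the calculations above suggest instead a long-range rate of the form

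$$\Big[\int dx'\,|x-x'|^{-2-2\sigma}\,n(x')\Big]^{1/2},$$

similar to the mechanical noise of Refs. [12,13].

Moreover, if the exponents cross over continuously to ordinary DP, inserting $\delta=0.159464$ and $z=1.580745$ [15] into Eq. (9) locates the crossover at $\sigma_c\simeq1.703$ rather than $2.077$. The slope $\delta\approx0.2$ reported in Ref. [5] for a fully coupled chain of 8193 sites at $\sigma=2$ would then be a transient. We have not tested this prediction.

To summarize, for Bernoulli maps with common random phases, the weight of the couplings on each scale does not determine how desynchronization spreads. The sparse lattice obeys the tail law of a Lévy-flight epidemic. The full lattice obeys a square-root law at every $\sigma$, and cannot have the anomalous DP exponents where these give $z<1$.

Three questions remain open. We have not proved that a critical point satisfying (S1)–(S3) exists; Theorem 2 constrains any such point. We have not determined the new exponents, and Eq. (9) rests on $z_*=z$ and hyperscaling. Finally, Eq. (3) remains exact for the deterministic lattice, $\phi\equiv0$, but there the variables $U$ are correlated and our proofs do not apply. We expect the cancellation to persist, since each slip still reverses the sign of the local error.

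**References**

[1] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983); A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] L. Baroni, R. Livi and A. Torcini, Phys. Rev. E **63**, 036226 (2001).

[3] V. Ahlers and A. Pikovsky, Phys. Rev. Lett. **88**, 254101 (2002).

[4] F. Ginelli, R. Livi, A. Politi and A. Torcini, Phys. Rev. E **67**, 046217 (2003).

[5] C. J. Tessone, M. Cencini and A. Torcini, Phys. Rev. Lett. **97**, 224101 (2006); arXiv:nlin/0607068.

[6] M. Cencini, C. J. Tessone and A. Torcini, Chaos **18**, 037125 (2008); arXiv:0802.3024.

[7] H. Hinrichsen, *Non-equilibrium phase transitions with long-range interactions*, arXiv:cond-mat/0702169.

[8] H. K. Janssen, K. Oerding, F. van Wijland and H. J. Hilhorst, Eur. Phys. J. B **7**, 137 (1999).

[9] H. Hinrichsen and M. Howard, Eur. Phys. J. B **7**, 635 (1999); arXiv:cond-mat/9809005.

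[10] H. K. Janssen and O. Stenull, Phys. Rev. E **78**, 061117 (2008).

[11] P. Hébraud and F. Lequeux, Phys. Rev. Lett. **81**, 2934 (1998).

[12] R. Mari, E. Bertin and C. Nardini, Phys. Rev. E **105**, L032602 (2022); arXiv:2105.15027.

[13] T. Jocteur, K. Martens, E. Bertin and R. Mari, *Yielding versus random organization: convex absorbing transitions in soft matter*, arXiv:2606.23914.

[14] S. Foss, D. Korshunov and S. Zachary, *An Introduction to Heavy-Tailed and Subexponential Distributions* (Springer, 2011).

[15] I. Jensen, J. Phys. A **32**, 5233 (1999).
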